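\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Vertex representations at all integrable levels]
{Vertex representations of symmetrizable quantum affinizations at all integrable levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary symmetrizable generalized Cartan matrix we find all levels at which the quantum affinization has a nontrivial restricted integrable module, and at each of them we construct such a module from finitely many free bosons. The result covers Drinfeld's quadratic relation and every weakening of it by a homogeneous polynomial factor, including Jing's. We also show that the reduced affinization defined by the shuffle algebra has such modules if and only if the Cartan matrix is strongly symmetrizable.
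\end{abstract}

\maketitle

\section{Introduction}

Frenkel and Jing \cite{FJ} realized the level one modules of simply laced quantum affine algebras on bosonic Fock spaces. Jing \cite{J1} carried the construction over to symmetric generalized Cartan matrices, again at level one. The non-simply laced finite types were treated one at a time with auxiliary fields \cite{B,JKM,J2,J3}. There are also constructions for toroidal algebras of simply laced type \cite{S} and of type $C$ \cite{JXZ}, and for twisted affinizations of simply laced algebras \cite{C1}. Once a module is known, higher levels can be reached by the Drinfeld coproduct \cite{DF,C2}.

Two questions remain after these works. The first is whether there is a construction for a general symmetrizable matrix. The second concerns the algebra itself. When $a_{ij}=a_{ji}\le -2$, the operators of \cite{J1} satisfy only a weakened quadratic relation, so they do not represent the affinization with Drinfeld's relations studied in \cite{H,C2}; see \cite{C3} for type $A_1^{(1)}$. Kong \cite{K} has related the restricted integrable modules of the latter algebra to quantum vertex algebras, but to our knowledge the levels at which such modules exist have not been determined.

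We answer both questions. Let $d_i$ be the symmetrizing integers and let the central element act as $q^c$, $c\ne0$. The affinization with Drinfeld's relations has a nonzero restricted integrable module if and only if
\[
c>0,\qquad d_i\mid c\ \text{ for all } i,\qquad c\ge -(\al_i|\al_j)\ \text{ for all } i\ne j .
\]
In each such case we construct one from $\sum_i c/d_i$ bosons. For the symmetrizable version of the algebra of \cite{J1} the last condition disappears, and the main theorem of \cite{J1} is the case $d_i=c=1$. Both statements are instances of Theorem \ref{T:main}, which gives the exact answer for any homogeneous polynomial factor in the quadratic relation. Theorem \ref{T:red} settles the same question for Negu\c t's reduced algebra \cite{N1,N2}.

At $q=1$ our construction is the familiar folding of a lattice representation, as in \cite{GNOS}. Along a single node it is the bosonization given by the Drinfeld coproduct \cite{DM,DF}. The new ingredient is the coupling of different nodes, which is governed by $0$--$1$ matrices produced by the Euclidean algorithm.

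Section two defines the algebras and states the criterion. The Fock space is introduced in section three, and sections four and five verify the relations. Section six proves that no other level occurs, and section seven treats the reduced algebra.

\section{Quantum affinizations and admissible levels}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and totally ordered. Let $d_i$ be positive integers such that $(\al_i|\al_j)=d_ia_{ij}$ is symmetric. Fix $q\in\C^\times$, not a root of unity, and a square root of $q$. Put
\[
m_{ij}=-(\al_i|\al_j),\qquad q_i=q^{d_i},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \delta(x)=\sum_{k\in\Z}x^k .
\]
A subscript $i$ on a $q$-number means that $q$ is replaced by $q_i$.

Let $P=(P_{ij}(z,w))$ be a family of nonzero homogeneous polynomials such that $P_{ji}(w,z)=P_{ij}(z,w)$, and $P_{ij}=1$ if $a_{ij}\ge0$. The algebra $\U_P$ is generated by $x^\pm_{i,r}$ $(r\in\Z)$, $h_{i,k}$ $(k\ne0)$, $K_i^{\pm1}$ and central elements $\gamma^{\pm1/2}$. Write $x_i^\pm(z)=\sum_r x^\pm_{i,r}z^{-r}$ and
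\begin{align*}
\psi_i(z)&=K_i\exp\Big((q-q^{-1})\sum_{k>0}h_{i,k}z^{-k}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(q-q^{-1})\sum_{k>0}h_{i,-k}z^{k}\Big).
\end{align*}
The $K_i$ commute with each other and with the $h_{j,k}$. The other relations are
\begin{gather}
[h_{i,k},h_{j,l}]=\delta_{k+l,0}\frac{[(\al_i|\al_j)k]}{k}\,\frac{\gamma^k-\gamma^{-k}}{q-q^{-1}},\label{R1}\\
K_ix_j^\pm(z)K_i^{-1}=q^{\pm(\al_i|\al_j)}x_j^\pm(z),\label{R2}\\
{}[h_{i,k},x_j^\pm(z)]=\pm\frac{[(\al_i|\al_j)k]}{k}\gamma^{\mp|k|/2}z^kx_j^\pm(z),\label{R3}
\end{gather}
\begin{multline}\label{R4}
[x_i^+(z),x_j^-(w)]\\=\frac{\delta_{ij}}{q_i-q_i^{-1}}
\Big(\delta\Big(\frac{\gamma w}{z}\Big)\psi_i(\gamma^{1/2}w)-\delta\Big(\frac{w}{\gamma z}\Big)\varphi_i(\gamma^{-1/2}w)\Big),
\end{multline}
\begin{multline}\label{R5}
P_{ij}(z,w)(z-q^{\mp m_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)\\=P_{ij}(z,w)(q^{\mp m_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z),
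\end{multline}
and, for $i\ne j$ and $M=1-a_{ij}$,
\begin{multline}\label{R6}
\sum_{\sigma\in S_M}\sum_{r=0}^M(-1)^r\begin{bmatrix}M\\ r\end{bmatrix}_i
x_i^\pm(z_{\sigma(1)})\cdots x_i^\pm(z_{\sigma(r)})\,x_j^\pm(w)\\
\cdot x_i^\pm(z_{\sigma(r+1)})\cdots x_i^\pm(z_{\sigma(M)})=0 .
\end{multline}

When all $P_{ij}=1$ we get Drinfeld's relations, and we denote the algebra by $\U_1$. Another choice, for $a_{ij}<0$ and $L=\lcm(d_i,d_j)$, is
\begin{equation}\label{PJ}
P_{ij}(z,w)=\prod_{0<p<m_{ij}/L}(z-q^{2pL-m_{ij}}w).
\end{equation}
If all $d_i=1$, this gives the affinization of \cite{J1}, with its quadratic relation written as in \cite{Na}. We have left out the degree operator. Our Fock spaces are graded, so it can be adjoined, and the nonexistence results do not need it.

A module $V$ is \emph{restricted} if for each $v\in V$ we have $x^\pm_{i,k}v=h_{i,k}v=0$ for $k\gg0$. It is \emph{integrable} if each $K_i$ is diagonalizable with eigenvalues in $q_i^{\Z}$ and each $x^\pm_{i,r}$ is locally nilpotent. It has \emph{central charge} $c\in\Z$ if $\gamma^{1/2}$ acts as $q^{c/2}$; its level is then $c/\lcm(d_i:i\in I)$. The proof of Lemma \ref{L:sl2} shows that up to sign $\gamma$ can take no other scalar value on a nonzero integrable module. The same lemma shows that $c=0$ is a trivial case.

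We call $c$ \emph{admissible} for $P$ if it is a positive multiple of every $d_i$ and, for each $i<j$ with $a_{ij}<0$, there are integers
\begin{equation}\label{chain}
-m_{ij}=s_0<s_1<\dots<s_N=m_{ij}
\end{equation}
with the following two properties:
\begin{itemize}
\item each $m_p=(s_p-s_{p-1})/2$ is a multiple of $d_i$ and of $d_j$, and $m_p\le c$;
\item $P_{ij}(q^{s_p},1)=0$ for $0<p<N$.
\end{itemize}

\begin{theorem}\label{T:main}
Let $c\ne0$. The algebra $\U_P$ has a nonzero restricted integrable module of central charge $c$ if and only if $c$ is admissible for $P$. In that case such a module is realized by vertex operators on a Fock space of $\sum_ic/d_i$ bosons.
\end{theorem}

The following cases are read off from the definition.

\begin{corollary}\label{C:main}
Let $c$ be a positive multiple of every $d_i$.
\begin{enumerate}
\item $\U_1$ has a nonzero restricted integrable module of central charge $c$ if and only if $c\ge m_{ij}$ for all $i\neq j$.
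\item For the choice \eqref{PJ}, such a module always exists.
\item Among the $P$ for which such a module exists, the least degree of $P_{ij}$ is $\lceil m_{ij}/c\rceil-1$ whenever $a_{ij}<0$.
\end{enumerate}
\end{corollary}

\section{Fock spaces and vertex operators}

In sections three to five $c$ is admissible, and a sequence \eqref{chain} is fixed for each $i<j$ with $a_{ij}<0$. Put $n_i=c/d_i$. With $t$ an indeterminate, set
\[
u_{i,a}=q^{c-2ad_i},\quad t_{i,a}=t^{c-2ad_i}\quad(0\le a\le n_i),\qquad \theta_{ij}=t^{m_{ij}}-t^{-m_{ij}} .
\]

Fix $i<j$. For a $0$--$1$ matrix $\ep$ we count, with weights, the ones and the zeros above and to the left of a position:
\begin{align*}
O_{ab}&=d_i\,\#\{a'<a:\ep_{a'b}=1\},& Z_{ab}&=d_i\,\#\{a'<a:\ep_{a'b}=0\},\\
O'_{ab}&=d_j\,\#\{b'<b:\ep_{ab'}=1\},& Z'_{ab}&=d_j\,\#\{b'<b:\ep_{ab'}=0\}.
\end{align*}

\begin{lemma}\label{L:euclid}
Let $0<m\le c$ be any common multiples of $d_i$ and $d_j$. There is a $0$--$1$ matrix $\ep=\ep(c,m)$ of size $c/d_i\times c/d_j$ such that
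\begin{enumerate}
\item each column contains $m/d_i$ ones and each row contains $m/d_j$ ones;
\item $O_{ab}+O'_{ab}=m$ if $\ep_{ab}=0$;
\item $Z_{ab}=Z'_{ab}$ if $\ep_{ab}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$. Let $\mathbf 1$ and $\mathbf 0$ denote constant blocks, and put $s=c-m$. If $s=0$, take $\ep=\mathbf 1$. Otherwise take
\[
\begin{pmatrix}\mathbf 1&\mathbf 0\\ \mathbf 0&\ep(s,m)\end{pmatrix}\ \text{ if } m\le s,\qquad
\begin{pmatrix}\mathbf 1&\mathbf 0\\ \ep(m,m-s)&\mathbf 1\end{pmatrix}\ \text{ if } m>s .
\]
Property (1) is clear.

In the first matrix, $(O,O')$ is $(0,m)$ or $(m,0)$ on the blocks $\mathbf 0$, and $Z=Z'=0$ on the block $\mathbf 1$. On the remaining block $O$ and $O'$ keep their old values, while $Z$ and $Z'$ both grow by $m$.

In the second matrix, $(O,O')=(0,m)$ on the block $\mathbf 0$. On the upper block $\mathbf 1$ we have $Z=Z'=0$, and on the lower one $Z=Z'=s$. On the remaining block $O$ grows by $s$, while $O'$, $Z$, $Z'$ keep their old values.
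\end{proof}

For example, if $d_i=d_j=1$, then $\ep(5,3)$ has rows $11100$, $11100$, $10011$, $01011$, $00111$. To $\ep(c,m)$ we attach the matrix
\[
B^{(m)}_{ab}=(1-\ep_{ab})\,t^{m-2O_{ab}}-t^{-m}.
\]

Our bosons are indexed by the pairs $(i,a)$ with $i\in I$ and $1\le a\le n_i$. We always write $\mu=(i,a)$ and $\nu=(j,b)$. Define $B_{\mu\nu}\in\Z[t^{\pm1}]$ by
\begin{align}
B_{\mu\nu}&=\sum_{p=1}^N t^{(s_{p-1}+s_p)/2}B^{(m_p)}_{ab} &&\text{if } i<j,\label{Bij}\\
B_{\mu\nu}&=\begin{cases}\theta_{ii},&a<b,\\ 1+t^{-2d_i},&a=b,\\ 0,&a>b,\end{cases}&&\text{if } i=j,\label{Bii}
\end{align}
where the sum \eqref{Bij} is empty if $a_{ij}=0$. For $i>j$ we define $B_{\mu\nu}$ by
\begin{equation}\label{B0}
B_{\mu\nu}(t)-B_{\nu\mu}(t^{-1})=\theta_{ij}.
\end{equation}
This identity then holds for all $\mu$ and $\nu$.

Let $\Lambda$ be the lattice with basis $\al_\mu$ and form $(\al_\mu|\al_\nu)=B_{\mu\nu}(1)$. The form is symmetric by \eqref{B0}, and $(\al_{i,a}|\al_{i,b})=2\delta_{ab}$. Let $\C\{\Lambda\}$ be generated by invertible elements $e_\mu$ subject to
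\begin{equation}\label{kappa}
e_\mu e_\nu=\kappa_{\mu\nu}e_\nu e_\mu,\qquad \kappa_{\mu\nu}=(-1)^{(\al_\mu|\al_\nu)}q^{\dot B_{\nu\mu}(1)-m_{ij}},
\end{equation}
where the dot denotes $d/dt$. We have $\kappa_{\mu\mu}=1$, and differentiating \eqref{B0} gives $\kappa_{\mu\nu}\kappa_{\nu\mu}=1$. Hence the ordered monomials $e^\lambda$, $\lambda\in\Lambda$, form a basis. The Fock space is
\[
\F=\C[\beta_\mu(-k):k>0,\ \text{all }\mu]\otimes\C\{\Lambda\}.
\]
The $\beta_\mu(-k)$ and $e_\mu$ act by left multiplication, and $\partial_\mu e^\lambda=(\al_\mu|\lambda)e^\lambda$. For $k>0$ let $\beta_\mu(k)$ be the derivation of the first factor with
\[
[\beta_\mu(k),\beta_\nu(-l)]=\delta_{kl}\,B_{\mu\nu}(q^k)/k .
\]
Put $\Gamma^\pm_\mu(z)=\exp\big(\mp\sum_{k>0}\beta_\mu(\pm k)z^{\mp k}\big)$. For $0\le a\le n_i$ let
\begin{gather*}
Y^-_{i,a}(z)=\prod_{b\le a}\frac{\Gamma^-_{i,b}(u_{i,b}z)}{\Gamma^-_{i,b}(u_{i,b-1}z)},\qquad
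Y^+_{i,a}(z)=\prod_{b>a}\frac{\Gamma^+_{i,b}(u_{i,b-1}z)}{\Gamma^+_{i,b}(u_{i,b}z)},\\
K_{i,a}=q_i^{\sum_{b>a}\partial_{i,b}-\sum_{b\le a}\partial_{i,b}},\qquad Y_{i,a}(z)=Y^-_{i,a}(z)Y^+_{i,a}(z)K_{i,a}.
\end{gather*}
Finally, for $\mu=(i,a)$ define
\begin{align*}
X^+_\mu(z)&=\Gamma^-_\mu(z)\Gamma^+_\mu(z)\,e_\mu z^{\partial_\mu+1},\\
X^-_\mu(z)&=q_i^{-1}\frac{Y^-_{i,a-1}(z)}{\Gamma^-_\mu(u_{i,a-1}z)}\cdot\frac{Y^+_{i,a}(z)}{\Gamma^+_\mu(u_{i,a}z)}\;
e_\mu^{-1}(u_{i,a-1}z)^{1-\partial_\mu}K_{i,a-1}.
\end{align*}

\begin{theorem}\label{T:fock}
The assignment $\gamma^{1/2}\mapsto q^{c/2}$,
\[
x_i^\pm(z)\mapsto\sum_{a=1}^{n_i}X^\pm_{i,a}(z),\quad \psi_i(\gamma^{1/2}z)\mapsto Y_{i,0}(z),\quad \varphi_i(\gamma^{-1/2}z)\mapsto Y_{i,n_i}(z)
\]
makes $\F$ a restricted integrable $\U_P$-module.
\end{theorem}

Thus $K_i$ acts as $K_{i,0}$, and $h_{i,k}$ acts as a linear combination of the $\beta_{i,a}(k)$. The action is clearly restricted. For $d_i=c=1$ it is the representation of \cite{J1}, up to the normalization of the bosons and of the modes. In general the operators $x^\pm_{i,0}$ and $K_i$ give a vertex representation of the quantum Kac-Moody algebra of $A$.

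The proof of the theorem begins with some identities for $B$. For a matrix $M$ of size $n_i\times n_j$ put
\begin{align*}
(\sL M)_{ab}&=\sum_{a'>a}(t_{i,a'-1}^{-1}-t_{i,a'}^{-1})M_{a'b}-t_{i,a}^{-1}M_{ab},\\
(\sR M)_{ab}&=\sum_{b'<b}(t_{j,b'}-t_{j,b'-1})M_{ab'}-t_{j,b-1}M_{ab}.
\end{align*}
We apply $\sL$ and $\sR$ to $B$ block by block. For Laurent polynomials, $f\ge g$ means that $f-g$ has nonnegative coefficients.

\begin{lemma}\label{L:B}
For all $i,j$,
\begin{equation}\label{sums}
\sum_{a=1}^{n_i}(t_{i,a-1}^{-1}-t_{i,a}^{-1})B_{\mu\nu}=t^{-c}\theta_{ij}=\sum_{b=1}^{n_j}(t_{j,b}-t_{j,b-1})B_{\mu\nu}.
\end{equation}
If $i<j$, then $(\sL B)_{\mu\nu}\ge0$, $(\sR B)_{\mu\nu}\ge0$, and
\[
B_{\mu\nu}\ge-\sum_{p=1}^{N}t^{s_{p-1}},\qquad(\sL\sR B)_{\mu\nu}\ge-\sum_{p=1}^Nt^{s_p}.
\]
If $i=j$, then $(\sR B)_{\mu\nu}=-\delta_{ab}(t_{i,a-1}+t_{i,a})$, and
\[
B_{\mu\nu}\ge-t^{2d_i},\qquad(\sL\sR B)_{\mu\nu}\ge-t^{-2d_i}.
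\]
\end{lemma}

\begin{proof}
Let $i<j$ and consider one matrix $B^{(m)}$. If $\ep_{ab}=0$, then
\[
t_{i,a-1}^{-1}t^{m-2O_{ab}}=t^{m-c+2Z_{ab}},\qquad t_{j,b-1}t^{m-2O_{ab}}=t^{c-m-2Z'_{ab}},
\]
the second by Lemma \ref{L:euclid}(2). So the following sums telescope, the first using Lemma \ref{L:euclid}(1):
\begin{align*}
\sum_{a'>a}(t_{i,a'-1}^{-1}-t_{i,a'}^{-1})B^{(m)}_{a'b}&=t^{m-c+2Z_{a+1,b}}-t^{-m}t_{i,a}^{-1},\\
\sum_{b'<b}(t_{j,b'}-t_{j,b'-1})B^{(m)}_{ab'}&=t^{c-m-2Z'_{ab}}-t^{-m}t_{j,b-1}.
\end{align*}
For $a=0$ and $b=n_j+1$, respectively, they equal $t^{-c}(t^m-t^{-m})$. They also give
\[
(\sL B^{(m)})_{ab}=\ep_{ab}t^{m-c+2Z_{ab}},\qquad(\sR B^{(m)})_{ab}=\ep_{ab}t^{c-m-2Z'_{ab}} .
\]
By Lemma \ref{L:euclid}(3), $t_{i,a-1}^{-1}(\sR B^{(m)})_{ab}=\ep_{ab}t^{2O_{ab}-m}$. Telescoping over the ones in a column now gives
\[
(\sL\sR B^{(m)})_{ab}=(1-\ep_{ab})t^{2O_{ab}-m}-t^m .
\]
All assertions for $i<j$ follow by summing over $p$ in \eqref{Bij}.

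For $i=j$, the first equality in \eqref{sums} and the formula for $\sR B$ follow from \eqref{Bii} and the identity $(1-t^{2d_i})(1+t^{-2d_i})=\theta_{ii}$. Consequently $(\sL\sR B)_{\mu\nu}$ equals $-\theta_{ii}$, $1+t^{2d_i}$ or $0$ according as $a<b$, $a=b$ or $a>b$.

Finally, by \eqref{B0} and the substitution $t\mapsto t^{-1}$, the first equality in \eqref{sums} for $(i,j)$ is equivalent to the second for $(j,i)$. This gives the remaining cases.
\end{proof}

\section{Operator products and commutation relations}

A series of operators on a space $V$ is \emph{regular} if it maps $V$ into $V[[z_1,\dots,z_k]][z_1^{-1},\dots,z_k^{-1}]$. In a regular series we may replace the variables by nonzero multiples of one another.

By a vertex operator we mean a product of a scalar monomial in $z$, factors $\Gamma^-_\mu(q^sz)^{\pm1}$, factors $\Gamma^+_\mu(q^sz)^{\pm1}$, and factors $(e_\mu z^{\partial_\mu})^{\pm1}$ and $q^{\pm\partial_\mu}$, in this order. Up to scalar monomials, vertex operators form an abelian group under the normal product. In this group
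\begin{equation}\label{group}
\frac{Y_{i,a}(z)}{Y_{i,a-1}(z)}=\frac{X^+_{i,a}(u_{i,a}z)}{X^+_{i,a}(u_{i,a-1}z)},\qquad
X^-_{i,a}(z)=\frac{Y_{i,a-1}(z)}{X^+_{i,a}(u_{i,a-1}z)} .
\end{equation}

Put $x=w/z$. For $G=\sum_s G_st^s\in\Z[t^{\pm1}]$ let $\pi_G(x)=\prod_s(1-q^sx)^{G_s}$. Then
\[
\Gamma^+_\mu(z)\Gamma^-_\nu(w)=\pi_{B_{\mu\nu}}(x)\,\Gamma^-_\nu(w)\Gamma^+_\mu(z).
\]
It follows that any two vertex operators satisfy
\[
X(z)X'(w)=f(z,w)N(z,w),\qquad X'(w)X(z)=f'(z,w)N(z,w),
\]
where $N$ is normally ordered, hence regular, and $f$, $f'$ are rational functions expanded in $x$ and in $x^{-1}$ respectively. Up to a monomial, $f=\pi_G(x)$ for a Laurent polynomial $G$, which we denote by $\langle X,X'\rangle$. We also put $S(X,X')=f/f'$, as a rational function. Under normal products, $\langle\,,\rangle$ is additive and $S$ is multiplicative in each argument. If $Q$ is a polynomial such that $Q\pi_{\langle X,X'\rangle}$ and $QS(X,X')$ are Laurent polynomials, then
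\begin{equation}\label{rule}
Q\,X(z)X'(w)=\big(Q\,S(X,X')\big)\,X'(w)X(z).
\end{equation}

The definitions give
\begin{equation}\label{symbols}
\begin{aligned}
\langle X^+_\mu,X^+_\nu\rangle&=B_{\mu\nu},&\langle X^+_\mu,X^-_\nu\rangle&=(\sR B)_{\mu\nu},\\
\langle X^-_\mu,X^+_\nu\rangle&=(\sL B)_{\mu\nu},&\langle X^-_\mu,X^-_\nu\rangle&=(\sL\sR B)_{\mu\nu}.
\end{aligned}
\end{equation}
Both $\sL$ and $\sR$ multiply a constant matrix by $-t^c$. So \eqref{sums} yields
\begin{gather*}
\langle Y_{i,0},X^+_\nu\rangle=\langle X^+_\mu,Y_{j,n_j}\rangle=t^{-c}\theta_{ij},\qquad
\langle Y_{i,0},X^-_\nu\rangle=\langle X^-_\mu,Y_{j,n_j}\rangle=-\theta_{ij},\\
\langle Y_{i,0},Y_{j,n_j}\rangle=(t^{-2c}-1)\theta_{ij}.
\end{gather*}
At $t=q^k$ these are the relations \eqref{R3} and \eqref{R1}. Differentiating \eqref{sums} at $t=1$ gives $d_i\sum_a(\al_{i,a}|\al_\nu)=-m_{ij}$, which is \eqref{R2}. Note that \eqref{R2} and \eqref{R3} hold for each summand $X^\pm_\nu$ separately.

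\begin{lemma}\label{L:S}
Let $g(x)=(q^{-m_{ij}}-x)/(1-q^{-m_{ij}}x)$. Then
\[
S(X^\pm_\mu,X^\pm_\nu)=g(x)^{\pm1},\qquad S(X^\pm_\mu,X^\mp_\nu)=1 .
\]
\end{lemma}

\begin{proof}
We have $\pi_G(x^{-1})=(-x)^{-G(1)}q^{\dot G(1)}\pi_{G(t^{-1})}(x)$. Hence \eqref{B0} and \eqref{kappa} give
\[
S(X^+_\mu,X^+_\nu)=\kappa_{\mu\nu}\,x^{-(\al_\mu|\al_\nu)}\frac{\pi_{B_{\mu\nu}}(x)}{\pi_{B_{\nu\mu}}(x^{-1})}=q^{-m_{ij}}\pi_{\theta_{ij}}(x)=g(x).
\]
The formulas preceding the lemma show that $S(Y_{i,0},X^+_\nu)=g(x/u_{i,0})$ and $S(Y_{i,0},X^-_\nu)=g(x)^{-1}$.

By \eqref{group} and induction on $a$ we get $S(Y_{i,a},X^+_\nu)=g(x/u_{i,a})$, and then $S(X^-_\mu,X^+_\nu)=1$. As this holds for all $\mu,\nu$, also $S(X^+_\mu,X^-_\nu)=1$. Applying \eqref{group} again, we get $S(Y_{i,a},X^-_\nu)=g(x)^{-1}$ for all $a$, and so $S(X^-_\mu,X^-_\nu)=g(x)^{-1}$.
\end{proof}

It is enough to check \eqref{R5} for $i\le j$. Take $Q=P_{ij}(z,w)(z-q^{\mp m_{ij}}w)$. By Lemma \ref{L:B}, \eqref{symbols} and admissibility, $Q$ clears the poles of $\pi_{\langle X^\pm_\mu,X^\pm_\nu\rangle}$. Thus \eqref{rule} and Lemma \ref{L:S} give \eqref{R5} summand by summand.

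In the same way, with $Q=1$, we find that $X^+_\mu(z)$ and $X^-_\nu(w)$ commute for $\mu\ne\nu$. For $\mu=\nu$, Lemma \ref{L:B} gives
\begin{align*}
X^+_\mu(z)X^-_\mu(w)&=\frac{q_i^{-1}u_{i,a-1}x}{(1-u_{i,a-1}x)(1-u_{i,a}x)}N(z,w)\\
&=\frac1{q_i-q_i^{-1}}\Big(\frac1{1-u_{i,a-1}x}-\frac1{1-u_{i,a}x}\Big)N(z,w),
\end{align*}
where $N$ is the normal product of the oscillator parts multiplied by $(u_{i,a-1}x)^{-\partial_\mu}K_{i,a-1}$. From the definitions,
\[
N(u_{i,a-1}w,w)=Y_{i,a-1}(w),\qquad N(u_{i,a}w,w)=Y_{i,a}(w).
\]
Since $S=1$, the opposite product is given by the same formula expanded in $x^{-1}$. Therefore
\[
[X^+_\mu(z),X^-_\mu(w)]=\frac{\delta(u_{i,a-1}x)Y_{i,a-1}(w)-\delta(u_{i,a}x)Y_{i,a}(w)}{q_i-q_i^{-1}} .
\]
The sum over $a$ telescopes to \eqref{R4}.

\section{Integrability and the Serre relations}

Grade $\F$ by $\deg\beta_\mu(-k)=k$ and $\deg e^\lambda=(\lambda|\lambda)/2$. Then $x^\pm_{i,r}$ has degree $-r$. Let $v$ be homogeneous with lattice component $\lambda$. The vector $(x^\pm_{i,r})^kv$ has degree $\deg v-kr$. Its lattice components have the form $\lambda'=\lambda\pm\sum_ak_a\al_{i,a}$ with $\sum_a k_a=k$, and
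\[
(\lambda'|\lambda')/2\ge k^2/n_i-O(k).
\]
So this vector vanishes for large $k$, and $\F$ is integrable.

The next lemma completes the proof of Theorem \ref{T:fock}. The idea of deducing the Serre relations from integrability is taken from \cite{Na}.

\begin{lemma}
An integrable representation of the relations \eqref{R1}--\eqref{R4} satisfies \eqref{R6}.
\end{lemma}

\begin{proof}
The operators $E=x^+_{i,0}$, $F=x^-_{i,0}$ and $K_i$ make the representation a sum of finite dimensional simple $U_{q_i}(\mathfrak{sl}_2)$-modules. Fix $s\in\Z$, and put $W_0=x^+_{j,s}$ and $W_{k+1}=EW_k-q_i^{a_{ij}+2k}W_kE$. Since $[F,W_0]=0$, induction gives
\[
[F,W_k]=-[k]_i\,[a_{ij}+k-1]_i\,W_{k-1}K_i^{-1}.
\]
Thus $W_M$ commutes with $F$, and it raises weights by $2-a_{ij}>0$. If $v$ is a highest weight vector of weight $\lambda$, then $F^{\lambda+1}W_Mv=0$. But $F^{\lambda+1}$ is injective on weights greater than $\lambda$, so $W_Mv=0$. Hence $W_M=0$.

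Let $\mathcal S(z_1,\dots,z_M,w)$ be the left side of \eqref{R6} for the sign $+$. Let $J$ be the space of symmetric Laurent polynomials $f(z_1,\dots,z_M)$ for which $f\mathcal S$ has zero constant term with respect to $z_1,\dots,z_M$. By the $q$-binomial theorem, the vanishing of $W_M$ for all $s$ says that $1\in J$. By \eqref{R3},
\[
[h_{i,k},\mathcal S]=\frac{\gamma^{-|k|/2}}{k}\Big([2d_ik](z_1^k+\dots+z_M^k)-[m_{ij}k]w^k\Big)\mathcal S .
\]
So $J$ is stable under multiplication by the power sums of every degree $k\neq0$. These generate all symmetric Laurent polynomials. As $\mathcal S$ is symmetric, $\mathcal S=0$.

For the sign $-$, interchange $E$ and $F$ and invert $K_i$.
\end{proof}

\section{$q$-difference equations and the range of levels}

We turn to the necessity in Theorem \ref{T:main}. Let $V\ne0$ be a restricted integrable $\U_P$-module of central charge $c$. For a fixed $i$, we say that $v$ has weight $\lambda$ if $K_iv=q_i^\lambda v$.

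\begin{lemma}\label{L:sl2}
The number $n_i=c/d_i$ is a nonnegative integer. If $v\ne0$ has weight $\lambda$ and $x^\pm_{i,r}v=0$, then $rn_i\pm\lambda\ge0$. If $c=0$, all $x^\pm_{i,r}$ act as zero.
\end{lemma}

\begin{proof}
The operators $x^+_{i,r}$, $x^-_{i,-r}$, $\gamma^rK_i$ define a locally finite action of $U_{q_i}(\mathfrak{sl}_2)$. Taking $r=1$ gives $\gamma\in\pm q_i^\Z$, so $d_i\mid c$. The inequality expresses that highest weights are nonnegative and lowest weights are nonpositive. It applies for all large $r$, so $n_i\ge0$. If $n_i=0$, it forces every weight to be zero.
\end{proof}

Assume from now on that $c>0$. We use three elementary facts.

(a) A nonzero polynomial can be cancelled from an identity in $V((z))((w))$.

(b) If $X(z)$, $X'(w)$ are regular and $QX(z)X'(w)=Q'X'(w)X(z)$ for polynomials $Q,Q'$, then both sides are regular.

(c) Each series $\exp(\sum_{k>0}\xi_kh_{i,k}z^{-k})$, $\xi_k\in\C$, is an automorphism of $V[z^{\pm1}]$. To see this, let $v$ be a weight vector, and let $H$ be the quotient of $\C[h_{i,1},h_{i,2},\dots]$ by the annihilator of $v$. Almost all $h_{i,k}$ vanish in $H$. By \eqref{R4}, $K_i^{-1}\psi_i(z)$ is a polynomial in $z^{-1}$ over $H$. Under any character of $H$ it becomes both a polynomial and the exponential of a polynomial, and hence equals $1$. By the Nullstellensatz all $h_{i,k}$ are nilpotent in $H$, and (c) follows.

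Fix $i$ and write $n=n_i$. By \eqref{R5}, the left side of
\[
\prod_{a<b}(z_a-q_i^2z_b)\;x_i^+(z_1)\cdots x_i^+(z_k)=\prod_{a<b}(z_a-z_b)\;\Phi(z_1,\dots,z_k)
\]
is antisymmetric, and therefore regular. So this equation defines a symmetric regular series $\Phi$. Put
\[
R_0=1,\qquad R_k(z)=\Phi(z,q_i^2z,\dots,q_i^{2k-2}z).
\]
On integrable highest weight modules of $U_q(\widehat{\mathfrak{sl}}_2)$, the vanishing of $R_{n+1}$ is due to Ding and Miwa \cite{DM}, and the difference equation for $R_n$ to Ding and Feigin \cite{DF}. As $V$ need not be a highest weight module, we prove the versions that we need.

\begin{lemma}
For $k\ge1$ there is a constant $C_k\ne0$ such that
\begin{multline}\label{comm}
C_k\,[R_k(z),x_i^-(w)]=\delta\Big(\frac{\gamma w}{q_i^{2k-2}z}\Big)R_{k-1}(z)\,\psi_i(\gamma^{-1/2}q_i^{2k-2}z)\\
-\delta\Big(\frac{w}{\gamma z}\Big)\varphi_i(\gamma^{1/2}z)R_{k-1}(q_i^2z).
\end{multline}
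\end{lemma}

\begin{proof}
Relations \eqref{R2} and \eqref{R3} give
\begin{align*}
(z-q_i^2y)\,\psi_i(\gamma^{-1/2}z)x_i^+(y)&=(q_i^2z-y)\,x_i^+(y)\psi_i(\gamma^{-1/2}z),\\
(y-q_i^2z)\,x_i^+(y)\varphi_i(\gamma^{1/2}z)&=(q_i^2y-z)\,\varphi_i(\gamma^{1/2}z)x_i^+(y).
\end{align*}
Apply \eqref{R4} to each factor $x_i^+(z_l)$, and move $\psi_i$ to the right and $\varphi_i$ to the left. Let $\Phi_l$ be the series $\Phi$ in the variables other than $z_l$. With the Vandermonde denominator understood to be cleared, we obtain
\begin{multline*}
(q_i-q_i^{-1})[\Phi,x_i^-(w)]=\sum_l\prod_{b\ne l}\frac{q_i^2z_l-z_b}{z_l-z_b}\;\delta\Big(\frac{\gamma w}{z_l}\Big)\Phi_l\,\psi_i(\gamma^{-1/2}z_l)\\
-\sum_l\prod_{b\ne l}\frac{z_l-q_i^2z_b}{z_l-z_b}\;\delta\Big(\frac{w}{\gamma z_l}\Big)\varphi_i(\gamma^{1/2}z_l)\,\Phi_l .
\end{multline*}
Each coefficient with respect to $w$ is regular, so we may set $z_b=q_i^{2b-2}z$. Only $l=k$ survives in the first sum and only $l=1$ in the second. Both surviving products equal $(q_i^{2k}-1)/(q_i^2-1)$.
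\end{proof}

The two delta functions in \eqref{comm} coincide exactly when $k=n+1$. Taking the coefficients of $w^0$ and $w^{-1}$, we see that for $1\le k\le n$
\begin{equation}\label{lower}
\varphi_i(\gamma^{1/2}z)R_{k-1}(q_i^2z)\in\C\,[R_k(z),x^-_{i,0}]+\C\, z^{-1}[R_k(z),x^-_{i,1}].
\end{equation}

\begin{lemma}\label{L:ker}
The space $V_k=\{v\in V:R_k(z)v=0\}$ is a submodule. It is zero for $k\le n$ and nonzero for $k=n+1$.
\end{lemma}

\begin{proof}
By \eqref{R2} and \eqref{R3}, $V_k$ is stable under the $K_j^{\pm1}$ and $h_{j,l}$. Each current $x(w)=x_j^\pm(w)$ satisfies a relation $QR_k(z)x(w)=Q'x(w)R_k(z)$ with $Q\ne0$, by \eqref{R4}, \eqref{R5} or \eqref{comm}. So (a) shows that $V_k$ is a submodule. For $1\le k\le n$, \eqref{lower} then gives $V_k\subseteq V_{k-1}$, and $V_0=0$.

Consider the pairs $(v,r)$ in which $v\ne0$ has some weight $\lambda$ and $x^-_{i,s}v=0$ for all $s\ge r$. By Lemma \ref{L:sl2}, $rn-\lambda\ge0$. Choose a pair for which $rn-\lambda$ is minimal. Suppose that $R_{n+1}(z)v\ne0$, and let $v'$ be its coefficient of lowest degree in $z$. By \eqref{comm}, $(w-\gamma z)[R_{n+1}(z),x_i^-(w)]=0$, so
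\[
x^-_{i,s+1}R_{n+1}(z)v=\gamma z\,x^-_{i,s}R_{n+1}(z)v\qquad(s\ge r).
\]
Hence $x^-_{i,s}v'=0$ for $s\ge r+1$. As $v'$ has weight $\lambda+2n+2$, the pair $(v',r+1)$ contradicts minimality. Thus $v\in V_{n+1}$.
\end{proof}

We replace $V$ by $V_{n_i+1}$ for each $i$ in turn. \emph{So from now on $R_{n_i+1}=0$ for every $i$.} Write $\Xi_i(z)=R_{n_i}(z)$. We call a regular series $N(z_1,\dots,z_k)$ \emph{nowhere vanishing} if $N(\xi_1z,\dots,\xi_kz)\ne0$ for all $\xi_1,\dots,\xi_k\in\C^\times$. Put
\begin{align*}
\rho_{ii}(x)&=(1-q^{-2c}x)(1-q^{2d_i-2c}x),\\
\rho_{ij}(x)&=\prod_{l=1}^{-a_{ij}}(1-q^{2ld_i-m_{ij}-2c}x)^{-1}\qquad(i\ne j).
\end{align*}

\begin{lemma}\label{L:Xi}
There are nowhere vanishing regular series $N$ and $N'$ such that
\begin{align*}
\Xi_i(z)x_j^+(w)&=\rho_{ij}(w/z)\,N(z,w),\\
\Xi_{i_1}(z_1)\cdots\Xi_{i_k}(z_k)&=\prod_{a<b}\ \prod_{0\le l<n_{i_b}}\rho_{i_ai_b}(q_{i_b}^{2l}z_b/z_a)\cdot N'(z_1,\dots,z_k).
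\end{align*}
\end{lemma}

\begin{proof}
For $k=n_i+1$, \eqref{comm} becomes the difference equation
\[
\Xi_i(z)\psi_i(\gamma^{3/2}z)=\varphi_i(\gamma^{1/2}z)\Xi_i(q_i^2z).
\]
Using (c), define a regular series $T_i(z)$ by $\Xi_i(z)=A_i^-(z)T_i(z)A_i^+(z)$, where
\begin{align*}
A_i^-(z)&=\exp\Big((q-q^{-1})\sum_{k>0}\frac{\gamma^{k/2}}{q_i^{2k}-1}h_{i,-k}z^k\Big),\\
A_i^+(z)&=\exp\Big((q-q^{-1})\sum_{k>0}\frac{\gamma^{-3k/2}}{q_i^{-2k}-1}h_{i,k}z^{-k}\Big).
\end{align*}
The difference equation reads $T_i(q_i^2z)=K_iT_i(z)K_i$. So on vectors of weight $\lambda$ we have $T_i(z)=z^{\lambda+n_i}\tau_i$, with $\tau_i$ independent of $z$. By \eqref{R1} and \eqref{R3}, $[h_{i,k},T_i(z)]\in\C z^kT_i(z)$. Hence the kernel of $\tau_i$ is stable under the $h_{i,k}$, and is therefore killed by $\Xi_i(z)$. By Lemma \ref{L:ker}, $\tau_i$ is injective.

Relation \eqref{R3} gives $A_i^+(z)x_j^+(w)=\rho_{ij}(w/z)x_j^+(w)A_i^+(z)$. Moving the factors $A^+$ to the right, starting with the leftmost one, we get the stated formulas with
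\begin{align*}
N&=A_i^-(z)T_i(z)x_j^+(w)A_i^+(z),\\
N'&=A^-_{i_1}(z_1)T_{i_1}(z_1)\cdots A^-_{i_k}(z_k)T_{i_k}(z_k)\prod_aA^+_{i_a}(z_a).
\end{align*}
These series are regular. After any specialization, the factors $A^+$ are automorphisms of $V[z^{\pm1}]$, and the factors $A^-T$ are injective on Laurent series of fixed weight. Also $x_j^+(w)\ne0$, by Lemma \ref{L:ker} with $k=1$. So $N$ and $N'$ vanish nowhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Sufficiency is Theorem \ref{T:fock}. By Lemma \ref{L:sl2}, it remains to find the sequence \eqref{chain} when $m=m_{ij}>0$. Put
\[
D_{ij}(z,w)=\prod_{0\le l<m/d_i}(z-q^{2ld_i-m}w).
\]
Up to a monomial, $D_{ij}(q_i^{2n_i-2}z,w)$ is $\rho_{ij}(w/z)^{-1}$. Hence the series
\[
D_{ij}(q_i^{2k-2}z,w)R_k(z)x_j^+(w)
\]
is regular for $k=n_i$. Since $x^-_{i,0}$ and $x^-_{i,1}$ commute with $x_j^+(w)$, \eqref{lower} and descending induction show that it is regular for $k=1$. Likewise $D_{ji}(w,z)x_j^+(w)x_i^+(z)$ is regular. By \eqref{R5}, (a) and (b), we conclude that $x_i^+(z)x_j^+(w)$ becomes regular when multiplied by any one of
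\[
D_{ij}(z,w),\qquad(z-q^{-m}w)D_{ji}(w,z),\qquad(z-q^{-m}w)P_{ij}(z,w).
\]
These polynomials are homogeneous, so the same holds for their greatest common divisor $Q$. We have $Q=\prod_{s\in\Sigma}(z-q^sw)$ for a set of integers $\Sigma$ with $-m\in\Sigma\subseteq[-m,m)$. Every $s\in\Sigma$ is congruent to $-m$ modulo $2d_i$ and modulo $2d_j$, and $P_{ij}(q^s,1)=0$ if $s\ne-m$.

By (a), we may cancel $P_{ij}$ from \eqref{R5} after multiplying it by $Q/(z-q^{-m}w)$. This gives $Qx_i^+(z)x_j^+(w)=Q'x_j^+(w)x_i^+(z)$ for a polynomial $Q'$. By (b),
\[
\prod_{0\le l<n_i}Q(q_i^{2l}z,w)\cdot\Xi_i(z)x_j^+(w)
\]
is then regular. As the series $N$ of Lemma \ref{L:Xi} vanishes nowhere, the polynomial in front must vanish at every pole of $\rho_{ij}(w/z)$. Therefore $\Sigma$ meets the interval $(f-2c,f]$ for each $f=-m,-m+2d_i,\dots,m-2d_i$.

Start with $s_0=-m$. If $s_{p-1}+2c\ge m$, put $s_p=m$ and stop. Otherwise take $f=s_{p-1}+2c$ and choose $s_p\in\Sigma\cap(s_{p-1},s_{p-1}+2c]$. The resulting sequence has the required properties.
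\end{proof}

\section{The reduced affinization}

In this section all $P_{ij}=1$. Put
\[
\omega_{ii}(x)=\frac{1-q_i^2x}{1-x},\qquad\omega_{ij}(x)=1-q^{-m_{ij}}x,\qquad\omega_{ji}(x)=q^{-m_{ij}}-x^{-1},
\]
where $i<j$. Variables now carry colors in $I$. For $y$ of color $i$ and $y'$ of color $j$ we write $\omega(y,y')=\omega_{ij}(y'/y)$. In all cases this vanishes exactly when $y=q^{-m_{ij}}y'$. The shuffle map is defined on words by
\[
\Upsilon(x^+_{i_1,r_1}\cdots x^+_{i_k,r_k})=\operatorname{Sym}\Big(y_1^{r_1}\cdots y_k^{r_k}\prod_{a<b}\omega(y_b,y_a)\Big),
\]
where $y_a$ has color $i_a$ and we symmetrize within each color. The \emph{reduced affinization} $\U^{\rm red}$ is the quotient of $\U_1$ by the elements of $\ker\Upsilon$ and by the elements obtained from them by reversing all words and replacing $x^+$ with $x^-$. It is the centrally extended form of the quantum loop algebra of \cite{N1,N2,HN}.

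The matrix $A$ is \emph{strongly symmetrizable} if there is no pair $i,j$ with both $a_{ij}\le-2$ and $a_{ji}\le-2$. Equivalently, $m_{ij}\in\{0,\max(d_i,d_j)\}$ for all $i\ne j$. We quote two results of Negu\c t.

(N1) \cite[Theorem 1.2]{N2}. Let $F$ be a Laurent polynomial symmetric in the variables of each color. Consider the linear form that sends a word $x^+_{i_1,r_1}\cdots x^+_{i_k,r_k}$ with the same colors as $F$ to the constant term of
\[
\frac{y_1^{r_1}\cdots y_k^{r_k}F}{\prod_{a<b}\omega(y_a,y_b)},\qquad|y_1|\gg\dots\gg|y_k|,
\]
and sends all other words to zero. If this form vanishes on $\ker\Upsilon$, then $F\in\operatorname{Im}\Upsilon$.

(N2) \cite{N2,N3}; see \cite[Example 2.9]{HN}. If $A$ is strongly symmetrizable, then $\ker\Upsilon$ is generated by the relations \eqref{R5} and \eqref{R6}, so $\U^{\rm red}=\U_1$.

\begin{theorem}\label{T:red}
Let $c\ne0$. The algebra $\U^{\rm red}$ has a nonzero restricted integrable module of central charge $c$ if and only if $A$ is strongly symmetrizable and $c$ is a positive multiple of every $d_i$. In that case $\F$ is such a module.
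\end{theorem}

\begin{proof}
Under the stated conditions $c\ge m_{ij}$ for all $i\neq j$, so sufficiency follows from Theorem \ref{T:fock} and (N2). The condition on $c$ is necessary by Lemma \ref{L:sl2}.

Suppose that a module $V$ exists and that $a_{ij},a_{ji}\le-2$ for some $i<j$. With $m=m_{ij}$, Corollary \ref{C:main} gives
\[
d_i+d_j\le m\le c .
\]
After passing to a submodule we may use Lemma \ref{L:Xi}. Take variables $z_a$ $(0\le a<c)$ of color $i$ and $w_b$ $(d_j\le b<c+d_j)$ of color $j$. As in section six, \eqref{R5} gives a regular series $\Phi$, symmetric in each color, such that
\[
x^+_{i_1}(y_1)\cdots x^+_{i_{2c}}(y_{2c})=\Phi\Big/\prod_{a<b}\omega(y_a,y_b)
\]
for every ordering $y_1,\dots,y_{2c}$ of these variables. Here $i_a$ is the color of $y_a$, and the right side is expanded as in (N1). For $v\in V$ and $\phi\in V^*$, each homogeneous component $F$ of $\phi(\Phi v)$ is a Laurent polynomial. Since $\ker\Upsilon$ is graded and acts as zero, (N1) gives $F\in\operatorname{Im}\Upsilon$. We specialize
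\begin{equation}\label{spec}
z_a=q^{2a}z,\qquad w_b=q^{2b-m}w,
\end{equation}
and estimate the order of vanishing of $F$ at $z=w$ in two ways.

\emph{Some $F$ has order at most $c-m$.} Group the $z_a$ by the residue of $a$ modulo $d_i$, and the $w_b$ by the residue of $b$ modulo $d_j$. List the groups of color $i$ first. Specializing within each group turns $\Phi$ into a product of $d_i$ series $\Xi_i$ and $d_j$ series $\Xi_j$, multiplied by the factors $\omega$ between different groups. Apply Lemma \ref{L:Xi}, clear denominators, and complete the specialization \eqref{spec}.

The factors $\omega$ and $\rho$ between two groups of the same color become nonzero constants, because the residues of the groups differ. Between the two colors, each $w_b$ contributes
\[
\prod_{a=0}^{c-1}\omega(z_a,w_b)\prod_{p=0}^{d_i-1}\rho_{ij}(w_b/z_p)=\prod_{a=0}^{c-m-1}\big(1-q^{2(b-a-m)}w/z\big),
\]
since the $\rho_{ij}$ cancel the factors with $a=c+p-ld_i$, $1\le l\le m/d_i$. The product over all $b$ vanishes at $z=w$ to order at most $c-m$. The remaining operator series is nonzero at $z=w$. A suitable choice of $v$, $\phi$ and the degree gives the required $F$.

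\emph{Every $F\in\operatorname{Im}\Upsilon$ has order greater than $c-m$.} (For symmetric $A$, compare the zig-zag conditions of \cite{N1}.) Such an $F$ is a sum of terms $f\prod_{y\prec y'}\omega(y,y')$, where $\prec$ is a total order on the variables and $f$ is a Laurent polynomial. No denominator vanishes under \eqref{spec}. A term specializes to zero unless
\begin{equation}\label{order}
z_a\prec z_{a+d_i},\qquad w_b\prec w_{b+d_j}
\end{equation}
whenever these variables exist. So we assume \eqref{order}.

Draw the arrows $z_a\to w_a$ and $w_b\to z_{b-m}$ whenever both ends exist. Call an arrow $y'\to y$ descending if $y\prec y'$. Each descending arrow gives a factor $\omega(y,y')$ that vanishes at $z=w$.

The arrows divide the $2c$ variables into disjoint directed paths. The initial vertices are the $z_a$ with $a\ge c-m+d_j$ and the $w_b$ with $b\ge c$, so there are $m$ paths. Two consecutive arrows preserve the color and lower the index by $m$, which is a multiple of $d_i$ and $d_j$. By \eqref{order}, at least one of the two descends. Thus a path with $\ell$ vertices contains at least $(\ell-2)/2$ descending arrows.

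By \eqref{order} again, the largest variable for $\prec$ is a $z_a$ with $a\ge c-d_i$ or a $w_b$ with $b\ge c$. As $m\ge d_i+d_j$, it is an initial vertex. The first arrow of its path, if there is one, descends. So this path contains at least $(\ell-1)/2$ descending arrows. Altogether there are at least $(2c-2m+1)/2>c-m$ descending arrows.

The two estimates contradict each other, and the theorem follows.
\end{proof}

For example, take type $A_1^{(1)}$ with $d_i=1$. Nontrivial restricted integrable modules exist at every level $c\ge1$ for the algebra of \cite{J1}, exactly at the levels $c\ge2$ for $\U_1$, and at no level for $\U^{\rm red}$.

\begin{thebibliography}{GNOS}

\bibitem[B]{B} D. Bernard, \emph{Vertex operator representations of the quantum affine algebra $U_q(B_r^{(1)})$}, Lett. Math. Phys. 17 (1989), 239--245.

\bibitem[C1]{C1} F. Chen, N. Jing, F. Kong and S. Tan, \emph{Twisted quantum affinizations and their vertex representations}, arXiv:1807.07652.

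\bibitem[C2]{C2} F. Chen, N. Jing, F. Kong and S. Tan, \emph{Twisted quantum affinizations and quantization of extended affine Lie algebras}, arXiv:2006.14783.

\bibitem[C3]{C3} F. Chen, N. Jing, F. Kong and S. Tan, \emph{On quantum toroidal algebra of type $A_1$}, arXiv:2006.14558.

\bibitem[DF]{DF} J. Ding and B. Feigin, \emph{Difference equations of quantum current operators and quantum parafermion construction}, arXiv:q-alg/9610023.

\bibitem[DM]{DM} J. Ding and T. Miwa, \emph{Zeros and poles of quantum current operators and the condition of quantum integrability}, arXiv:q-alg/9608001.

\bibitem[FJ]{FJ} I. Frenkel and N. Jing, \emph{Vertex representations of quantum affine algebras}, Proc. Natl. Acad. Sci. USA 85 (1988), 9373--9377.

\bibitem[GNOS]{GNOS} P. Goddard, W. Nahm, D. Olive and A. Schwimmer, \emph{Vertex operators for non-simply-laced algebras}, Comm. Math. Phys. 107 (1986), 179--212.

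\bibitem[H]{H} D. Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups 10 (2005), 163--200.

\bibitem[HN]{HN} D. Hernandez and A. Negu\c t, \emph{Borel and shifted category $\mathcal O$}, arXiv:2603.00928.

\bibitem[J1]{J1} N. Jing, \emph{Quantum Kac-Moody algebras and vertex representations}, Lett. Math. Phys. 44 (1998), 261--271; arXiv:math/9802036.

\bibitem[J2]{J2} N. Jing, \emph{Level one representations of $U_q(G_2^{(1)})$}, arXiv:q-alg/9710023.

\bibitem[J3]{J3} N. Jing, \emph{Quantum $Z$-algebras and representations of quantum affine algebras}, Comm. Algebra 28 (2000).

\bibitem[JKM]{JKM} N. Jing, Y. Koyama and K. Misra, \emph{Level one representations of quantum affine algebras $U_q(C_n^{(1)})$}, arXiv:math/9802123.

\bibitem[JXZ]{JXZ} N. Jing, Z. Xu and H. Zhang, \emph{Vertex representations of quantum $N$-toroidal algebras for type $C$}, arXiv:2006.00597.

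\bibitem[K]{K} F. Kong, \emph{Quantum affine vertex algebras associated to untwisted quantum affinization algebras}, arXiv:2212.04888.

\bibitem[Na]{Na} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001), 145--238.

\bibitem[Ne1]{N1} A. Negu\c t, \emph{Quantum loop groups for symmetric Cartan matrices}, arXiv:2207.05504.

\bibitem[Ne2]{N2} A. Negu\c t, \emph{Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.

\bibitem[Ne3]{N3} A. Negu\c t, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem[S]{S} Y. Saito, \emph{Quantum toroidal algebras and their vertex representations}, Publ. Res. Inst. Math. Sci. 34 (1998), 155--177.

\end{thebibliography}

\end{document}
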